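# Optimal sampling exponents of quantum error mitigation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sampling cost of quantum error mitigation grows exponentially with the expected number $\lambda$ of faults in a circuit, but the optimal exponent has remained open even for local depolarizing noise. Here, we determine it when the ideal output is pure and the number of faults per qubit is small. We derive a general lower bound that depends on the number $Q$ of jointly measured copies, together with a general collective protocol. They show (1) that for every layered circuit under local depolarizing noise the optimal number of runs is $e^{(2+o(1))\lambda}$, the square root of the cost of probabilistic error cancellation, and (2) that for any local Pauli noise, $e^{(4-o(1))\lambda}/Q$ runs are necessary in the worst case. Probabilistic error cancellation therefore has the optimal worst-case exponent unless exponentially many copies are measured together.

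## Introduction

Quantum error mitigation estimates the output of an ideal circuit from many runs of a noisy one. Probabilistic error cancellation (PEC) does this for any circuit, input and observable [1, 2]. Under Pauli noise with $\lambda$ expected faults per run, it uses of order $e^{4\lambda}$ runs. The constant in this exponent fixes the largest circuit that a given budget can handle. Halving it would double that size.

Takagi, Endo, Minagawa and Gu [3] began the study of limits that apply to all strategies. They bounded the spread of any estimator through the distinguishability of two noisy states. This gave a spread exponential in the depth $L$ for local depolarizing noise. It also showed that PEC has the smallest spread among unbiased single-copy protocols for local dephasing noise. They suggested that the exponent should often involve the number $n$ of qubits as well.

Later work strengthened these bounds. Takagi, Tajima and Gu [4] proved that a number of samples exponential in $L$ is necessary. Quek *et al.* [5] constructed circuits that need $(1-\epsilon)^{-\Omega(nL)}$ runs under depolarizing noise of strength $\epsilon$. Tsubouchi, Sagawa and Yoshioka [6] obtained approximately $e^{2\lambda}$ for unbiased estimators, on average over layers drawn from unitary 2-designs. They also gave numerical evidence that rescaling approximately attains this cost in scrambling circuits.

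Two questions remain. Can any protocol that works for all circuits, pure inputs and observables have a smaller exponent than PEC? And how does the answer depend on the number of copies that can be measured together?

Here, we answer both for weak local Pauli noise. We prove a lower bound based on ensembles of pure states, which can be exponentially stronger than any bound based on a pair of them. We also construct a collective measurement that uses the purity of the ideal output to reduce the variance of noise inversion. For local depolarizing noise, the two exponents coincide at $2\lambda$ on every circuit. When only subexponentially many copies are measured together, the lower bound raises the worst-case exponent to $4\lambda$, which PEC attains.

## Results

**Framework** — We use the setting of Ref. [3]. An ideal circuit produces an unknown pure state $\psi=|\psi\rangle\langle\psi|$. The task is to estimate $\mathrm{Tr}(A\psi)$ for a given observable $-I/2\le A\le I/2$. The $i$th of $N$ runs produces $\mathcal E_i(\psi)$. The effective noise channels $\mathcal E_i$ are known and are fixed independently of $\psi$ and $A$.

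The runs are divided in advance into experiments of at most $Q$ runs each. Each experiment applies an arbitrary noiseless joint measurement, which may depend on $A$ and on earlier outcomes. The estimate is an arbitrary function of all outcomes. This includes $M$ rounds of a $(Q,K)$-protocol of Ref. [3], which performs $K$ experiments per round and has $N=MKQ$.

**Quantifying performance** — A protocol has *accuracy* $\delta\in(0,1/2]$ if, for every pure $\psi$ and every $A$, its error is less than $\delta$ with probability at least $2/3$. Let $N_Q(\delta)$ be the smallest number of runs that achieves this, and let $N_\infty(\delta)$ be the same quantity with no limit on $Q$.

Lower bounds on $N_Q$ also bound the maximum spread $\Delta e_{\max}$ of Ref. [3], the largest range of a single-round estimate. A protocol with maximum bias $b_{\max}<1/2$ has $\Delta e_{\max}\ge1-2b_{\max}$. By Hoeffding's inequality, it reaches accuracy $1/2$ within $5\Delta e_{\max}^2/(1-2b_{\max})^2$ rounds. Hence
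$$
\Delta e_{\max}\ge(1-2b_{\max})\sqrt{\frac{N_Q(1/2)}{5QK}}. \tag{1}
$$

Throughout, $\|\cdot\|_p$ is the Schatten norm. For a linear map on operators, it is the Schatten norm of the map's matrix in a Hilbert–Schmidt orthonormal basis, and $\mathrm{sTr}$ is the trace of that matrix. Inverses of states are taken on their supports.

**Fundamental limits** — Let $\sigma$ be a state and $\Sigma$ a Hermitian unitary with $[\sigma,\Sigma]=0$ and $\mathrm{Tr}(\sigma\Sigma)=0$. Define
$$
\mathcal M_i(X)=\mathcal E_i(\sigma)^{-1/4}\,\mathcal E_i(\sigma^{1/2}X\sigma^{1/2})\,\mathcal E_i(\sigma)^{-1/4}
$$
and
$$
\chi=\frac1N\sum_{i=1}^N\|\mathcal M_i(\Sigma)\|_2^2,\qquad \xi=\max_i\|\mathcal M_i\|_4^4,\qquad \kappa=\|\sigma\|_\infty .
$$

**Theorem 1.** *For arbitrary channels $\mathcal E_i$ and any such $\sigma$ and $\Sigma$, a protocol of accuracy $1/2$ whose experiments contain at most $Q$ runs satisfies*
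$$
N\ge10^{-5}\min\Big\{\frac1\chi,\ \frac1{Q\xi},\ \frac1{\sqrt\kappa}\Big\}. \tag{2}
$$
*In particular, every protocol of accuracy $1/2$ satisfies (2) with $Q=N$.*

The proof, given in Methods, draws $\psi$ at random from an eigenspace of $\Sigma$. The quantity $\chi$ bounds the information in one copy. The quantity $\xi$ bounds the additional information in a pair of copies, and only about $NQ$ pairs are measured together. The last term is inactive in our applications because $\sigma$ has high entropy.

**A collective protocol** — Suppose that every run has the same channel $\mathcal E$, with $\mathcal E(\psi)\ge p_0\psi$ for all pure $\psi$ and some $p_0>0$. Suppose also that
$$
\mathcal E^{-1}(X)=\sum_wc_wV_wXV_w^\dagger
$$
with real $c_w$ and unitary $V_w$. PEC uses $O(\gamma^2/\delta^2)$ runs, where $\gamma=\sum_w|c_w|$. Removing the signs gives the channel
$$
\mathcal F(X)=\gamma^{-1}\sum_w|c_w|V_wXV_w^\dagger .
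$$
Let $\nu$ be the largest value of $\|\mathcal F(\phi)\|_2$ or $\|\mathcal F^\dagger(\phi)\|_2$ over pure states $\phi$. Write $\|\omega\|_{(D)}$ for the sum of the $D$ largest eigenvalues of $\omega$, or of all of them if $D$ exceeds the dimension.

**Theorem 2.** *Let $\ell=4+\lceil\log_2\gamma\rceil$, $D=\lceil16\ell^2/(\delta^2p_0)\rceil$ and*
$$
v=1+2\gamma^2\max_\psi\Big[\nu\,\|\mathcal F\circ\mathcal E(\psi)\|_{(D)}+\nu^2\,\|\mathcal E(\psi)\|_{(D)}\Big]. \tag{3}
$$
*Then accuracy $\delta$ is achieved by $O(\delta^{-2})$ repetitions of one joint measurement on $O(\ell^4D^2+\ell^2v)$ copies.*

In (3), the PEC cost $\gamma^2$ is multiplied by factors that are small when the noise spreads every pure state over many dimensions. Depolarizing noise does this. Dephasing noise does not, since it fixes the computational basis.

The protocol multiplies operator-valued estimates of $\psi$ around a closed loop, in the way that virtual distillation multiplies noisy states [7, 8]. Virtual distillation converges to the dominant eigenvector of $\mathcal E(\psi)$, which need not be $\psi$. To avoid this bias, we use the operator with which Wei *et al.* [9] extended density-matrix exponentiation [10] to the recovery of noiseless states. Their general guarantee scales with the squared operator norm of that operator, which for one layer of depolarizing noise is again the PEC cost. The saving here comes from a variance bound and a spectral filter.

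**Layered circuits** — Consider $L$ arbitrary $n$-qubit unitaries $U_1,\dots,U_L$, each followed by the local Pauli noise
$$
\mathcal D=\exp\Big[\sum_{j=1}^n\sum_{P\in\{X,Y,Z\}}r_P\,(P_j\cdot P_j-\mathrm{id})\Big].
$$
The effective noise channel is $\mathcal E=\mathcal D\,\mathcal U_L\cdots\mathcal D\,\mathcal U_1\,\mathcal U_1^\dagger\cdots\mathcal U_L^\dagger$. As in noise extrapolation, individual runs may use larger rates. Define
$$
\lambda_P=nLr_P,\qquad\lambda=\sum_P\lambda_P,\qquad\lambda_*=\max_P\lambda_P,\qquad\theta=\lambda/n .
$$
Thus $\lambda$ is the expected number of faults and $\theta$ is the number per qubit. The depolarizing channel $\rho\mapsto(1-\epsilon)\rho+\epsilon I/2$ has $r_P=-\frac14\ln(1-\epsilon)$, so that $\lambda_*=\lambda/3$ and $e^{2\lambda}=(1-\epsilon)^{-3nL/2}$.

Below, $o(1)$ refers to $\theta\to0$ and $\lambda\to\infty$ at fixed $\delta$. Theorems 1 and 2 give the following result (see Supplementary Note 1).

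**Theorem 3.** *There is an absolute constant $C$ such that, for every layered circuit and every $a\in(0,1/2]$,*
$$
10^{-5}e^{(2-4\theta)\lambda}\le N_\infty(\delta)\le\frac{C(1+\lambda)^8}{\delta^6}\,e^{(1+a)\lambda+(3+27\theta^a)\lambda_*}. \tag{4}
$$
*In particular, under local depolarizing noise and uniformly over all circuits,*
$$
N_\infty(\delta)=e^{(2+o(1))\lambda}. \tag{5}
$$

For depolarizing noise, the upper exponent in (4) is $(2+a+9\theta^a)\lambda$. Taking $a=\ln\ln(1/\theta)/\ln(1/\theta)$ gives (5). No randomness, scrambling or locality of the gates is assumed.

Small $\theta$ is the only regime in which the cost can be subexponential in $n$. Indeed, the lower bound allows increased rates, so it implies $N_\infty\ge10^{-5}e^{n\min\{\theta,1/4\}}$ for all $\theta$.

**Protocol benchmarking** — PEC gives $N_1(\delta)=O(e^{4\lambda}/\delta^2)$ for every circuit. Our next result shows that its worst-case exponent cannot be improved with few copies at a time (see Supplementary Note 2).

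**Theorem 4.** *For every $\eta\in(0,1]$ there is $\theta_0>0$ with the following property. For any Pauli rates with $\theta\le\theta_0$, the circuit with $U_1=\dots=U_L=I$ satisfies*
$$
N_Q(\delta)\ge10^{-6}\,\frac{e^{(4-\eta)\lambda}}{Q}. \tag{6}
$$
*If the protocol must also work for mixed ideal states, the same bound holds without the factor $1/Q$.*

For local depolarizing noise, the optimal cost on the worst circuit is therefore as follows.

| Ideal states | Copies measured together | Optimal number of runs |
|---|---|---|
| mixed | any $Q$ | $e^{(4+o(1))\lambda}$ |
| pure | $Q=e^{o(\lambda)}$ | $e^{(4+o(1))\lambda}$ |
| pure | unrestricted | $e^{(2+o(1))\lambda}$ |

At the level of exponents, this extends the optimality of PEC in Ref. [3] from dephasing to all local Pauli noise, and to biased, nonlinear, adaptive and multi-copy protocols. The factor $Q$ in (6) cannot be replaced by $Q^c$ with $c<1$, because that would contradict (5).

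Comparing two fixed pure states cannot yield (6). By (5), two pure states whose expectation values differ by at least $2\delta$ have noisy infidelity at least $e^{-(2+o(1))\lambda}$. A single-copy measurement attains the fidelity [11], so it distinguishes that pair within $e^{(2+o(1))\lambda}$ runs.

The dependence on $\lambda_*$ in (4) is also sharp. For noise biased toward dephasing, $r_X=r_Y\le r_Z$, Supplementary Note 2 shows that
$$
\max_{\text{circuits}}N_\infty(\delta)=e^{(1+o(1))(\lambda+3\lambda_Z)}. \tag{7}
$$
This exponent moves from $2\lambda$ for depolarizing noise to $4\lambda$ for dephasing noise, where collective measurements give no improvement.

## Discussion

Under weak depolarizing noise, purity of the ideal state and collective measurement together halve the sampling exponent of PEC. Neither does so alone. Equation (5) also shows that, in this regime, no lower bound that holds for pure states and unrestricted measurements can have a larger exponent, whichever circuit it uses.

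These are statements about the number of runs. The collective protocol assumes a known noise model and an ideal measurement on exponentially many copies, and we do not bound its gate complexity. Theorem 4 shows that a measurement of this size is unavoidable in the worst case. As in Ref. [3], the lower bounds concern the worst input and observable. They do not exclude savings from a known input, a small light cone or access to the inverse circuit.

Two cases remain open. For $Q=e^{s\lambda}$ with $0<s<2$, we have the lower bound $e^{(4-s-o(1))\lambda}$ but no matching protocol. When $\theta$ is not small, our bounds do not meet, and for very deep circuits the bounds of Refs. [3–6] are stronger.

## Methods

**Proof of Theorem 1** — We choose $\psi$ from one of two ensembles, on which $A=\Sigma/2$ has expectation value $+1/2$ and $-1/2$. We then show that both ensembles give nearly the same outcomes as the mixed state $\sigma$.

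Write $\hat z=|z\rangle\langle z|$ and $F(\Omega,\bar\Omega)=\|\Omega^{1/2}\bar\Omega^{1/2}\|_1^2$. We use three known facts.

(i) For a standard complex Gaussian vector $z$, Wick's formula gives
$$
\mathbb E\langle z|\Lambda|z\rangle^m=\sum_{\pi\in S_m}\ \prod_{\text{cycles }c\text{ of }\pi}\mathrm{Tr}\,\Lambda^{|c|}.
$$

(ii) Homogeneous holomorphic polynomials $f_k$ satisfy $\mathbb E\prod_k|f_k(z)|^2\ge\prod_k\mathbb E|f_k(z)|^2$. This is Bombieri's inequality [12] in Gaussian form. Inequalities of this type were used to handle adaptive measurements in Refs. [13, 14]. Ref. [15] treats the related problem of purity testing with noisy two-copy measurements.

(iii) If a nonzero $\Omega\ge0$ is supported within the support of a state $\bar\Omega$, then
$$
F(\Omega,\bar\Omega)\ge\frac{(\mathrm{Tr}\,\Omega)^3}{\|\bar\Omega^{-1/4}\Omega\,\bar\Omega^{-1/4}\|_2^2}. \tag{8}
$$
This is the ordering of the sandwiched Rényi divergences of orders $1/2$ and $2$ [16], applied to $\Omega/\mathrm{Tr}\,\Omega$.

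*The ensembles.* Fix a sign and put $\Pi=(I\pm\Sigma)/2$. Let $z$ be standard complex Gaussian on the range of $\Pi$, and let $g=\sqrt2\,\sigma^{1/2}z$. Then $g$ lies in the range of $\Pi$. Its covariance is the state $\sigma_\pm=2\sigma\Pi$, which has $\|\sigma_\pm\|_\infty\le2\kappa$. By (i),
$$
Z:=\mathbb E\|g\|^{2N}\le\sum_{\pi\in S_N}(2\kappa)^{N-\#\text{cycles}}=\prod_{j=0}^{N-1}(1+2\kappa j)\le e^{\kappa N^2}. \tag{9}
$$
Reweight the law of $g$ by $\|g\|^{2N}/Z$ and take $|\psi\rangle=g/\|g\|$. Let $p_\pm$ be the resulting distribution of all measurement outcomes. Let $p_{\rm ref}$ be the distribution obtained when $\psi$ is replaced by $\sigma$. The symbol $\mathbb E$ continues to denote the unweighted Gaussian average.

*One run.* For an independent copy $z'$ of $z$, define
$$
B_i=4\,\mathrm{Tr}[\mathcal M_i(\hat z)\mathcal M_i(\hat z')]\ge0 .
$$
The operator $\mathcal M_i(I)=\mathcal E_i(\sigma)^{1/2}$ has unit 2-norm. Its inner product with $\mathcal M_i(\Sigma)$ is $\mathrm{Tr}(\sigma\Sigma)=0$. Hence
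$$
\mathbb EB_i=4\|\mathcal M_i(\Pi)\|_2^2=1+\|\mathcal M_i(\Sigma)\|_2^2 .
$$

Write $\hat z=\Pi+\Delta$ and $\hat z'=\Pi+\Delta'$. For Hermitian $X$, we have $\mathbb E[\mathrm{Tr}(X\Delta)]^2=\|\Pi X\Pi\|_2^2\le\|X\|_2^2$. The fluctuation of $B_i$ is a sum of three uncorrelated terms.

- The term bilinear in $\Delta$ and $\Delta'$ has variance at most $16\|\mathcal M_i^\dagger\mathcal M_i\|_2^2\le16\xi$.
- Each of the two linear terms has variance at most $16\|\mathcal M_i^\dagger\mathcal M_i(\Pi)\|_2^2\le16\,\mathrm{Tr}\,\sigma^2\le16\kappa$. Here we used $0\le\mathcal M_i^\dagger\mathcal M_i(\Pi)\le\mathcal M_i^\dagger\mathcal M_i(I)\le\sigma$.

*One experiment.* Suppose that experiment $k$ contains $m=m_k$ runs. Let $B$ be the average of $B_i$ over these runs, and put $\chi_k=\mathbb EB-1$. Convexity of the variance gives
$$
V_k:=\mathbb E(B-1)^2\le\chi_k^2+16\xi+32\kappa . \tag{10}
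$$
For fixed $z$, we can write $B=\langle z'|\Lambda|z'\rangle$ with $\Lambda\ge0$ acting on the range of $\Pi$. Put $b=\mathrm{Tr}\,\Lambda$, $x=m\|\Lambda\|_2$ and $y=m(b-1)$, so that $\mathbb E(x^2+y^2)=m^2V_k$. Let $\mathcal G$ be the event $x^2+y^2\le1/4$. Markov's inequality gives $\Pr(\mathcal G^c)\le4m^2V_k$.

At most $m^j$ permutations move exactly $j$ points, and $\mathrm{Tr}\,\Lambda^l\le\|\Lambda\|_2^l$ for $l\ge2$. On $\mathcal G$, fact (i) therefore gives
$$
\mathbb E_{z'}B^m\le b^m+\sum_{j=2}^mx^jb^{m-j}\le(1+y+y^2)+2\sqrt e\,x^2\le1+y+4(x^2+y^2). \tag{11}
$$
The last expression is positive for all real $x$ and $y$.

Define, with tensor products over the runs of this experiment,
$$
\Omega_k=\mathbb E\Big[1_{\mathcal G}\bigotimes_i\mathcal E_i(\hat g)\Big],\qquad\bar\Omega_k=\bigotimes_i\mathcal E_i(\sigma).
$$
The inequality of arithmetic and geometric means gives $\prod_iB_i\le B^m$. Together with (11), this yields
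$$
\|\bar\Omega_k^{-1/4}\Omega_k\bar\Omega_k^{-1/4}\|_2^2=\mathbb E\Big[1_{\mathcal G}(z)1_{\mathcal G}(z')\prod_iB_i\Big]\le1+m\chi_k+4m^2V_k .
$$
Next put $u=m(\|g\|^2-1)$, which has mean zero and variance $m^2\,\mathrm{Tr}\,\sigma_\pm^2\le2m^2\kappa$. Since $\|g\|^{2m}\ge1+u$ and $1_{\mathcal G^c}u\le(1_{\mathcal G^c}+u^2)/2$,
$$
\mathrm{Tr}\,\Omega_k\ge1-\Pr(\mathcal G^c)-\mathbb E[1_{\mathcal G^c}u]\ge1-6m^2V_k-m^2\kappa .
$$
Substituting both estimates into (8), we obtain
$$
F(\Omega_k,\bar\Omega_k)\ge1-m_k\chi_k-22m_k^2V_k-3m_k^2\kappa . \tag{12}
$$
This holds trivially when its right-hand side is negative.

*All experiments.* Fix a complete list $o$ of outcomes. It determines a POVM element $O_k$ for each experiment, even when the measurements are adaptive. The function $\mathrm{Tr}[O_k\bigotimes_i\mathcal E_i(\hat g)]$ is a positive semidefinite form in $z^{\otimes m_k}$. It is therefore a sum of squared moduli of homogeneous holomorphic polynomials. By (ii),
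$$
p_\pm(o)=\frac1Z\,\mathbb E\prod_k\mathrm{Tr}\Big[O_k\bigotimes_i\mathcal E_i(\hat g)\Big]\ge\frac1Z\prod_k\mathrm{Tr}(O_k\Omega_k).
$$
Also $p_{\rm ref}(o)=\prod_k\mathrm{Tr}(O_k\bar\Omega_k)$. Fidelity is multiplicative and does not decrease under measurement, so
$$
F(p_\pm,p_{\rm ref})\ge Z^{-1}\prod_kF(\Omega_k,\bar\Omega_k).
$$
We have $\sum_km_k\chi_k=N\chi$ and $\sum_km_k^2\le\min\{NQ,N^2\}$. Equations (9), (10) and (12) then give
$$
1-F(p_\pm,p_{\rm ref})\le N\chi+22(N\chi)^2+352NQ\xi+708N^2\kappa . \tag{13}
$$

For a protocol of accuracy $1/2$, the sign of the estimate identifies the ensemble with probability at least $2/3$. Thus $p_+$ and $p_-$ have total variation distance at least $1/3$, and one of them is at distance at least $1/6$ from $p_{\rm ref}$. For that sign, the left-hand side of (13) is at least $1/36$. This is impossible if $N\chi$, $NQ\xi$ and $N^2\kappa$ are all below $10^{-5}$, which proves (2). ∎

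**Proof of Theorem 2** — Purity gives $\mathrm{Tr}(A\psi)=\mathrm{Tr}(A\psi^\ell)$. We estimate each factor $\psi$ from its own batch of copies. Between the factors, we insert a filter that passes $\psi$ and removes most of the fluctuations.

*Operator-valued estimates.* Let $\rho=\mathcal E(\psi)$. Introduce a formal register $T$ of the same dimension as one copy. It will be traced out and is not a physical system. For an operator $W$ on $T$ and $m$ copies, define its mean and its completely positive second-moment map by
$$
\langle W\rangle=\mathrm{Tr}_{\rm copies}[W(I\otimes\rho^{\otimes m})],\qquad\mathcal T_W(X)=\mathrm{Tr}_{\rm copies}[W(X\otimes\rho^{\otimes m})W^\dagger].
$$
If $W$ and $W'$ use disjoint copies, then $\langle WW'\rangle=\langle W\rangle\langle W'\rangle$ and $\mathcal T_{WW'}=\mathcal T_W\mathcal T_{W'}$. For $Y=\mathrm{Tr}_TW$, expansion in a basis of $T$ gives
$$
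\mathrm{Tr}(Y\rho^{\otimes m})=\mathrm{Tr}\langle W\rangle,\qquad\mathrm{Tr}(Y^\dagger Y\rho^{\otimes m})=\mathrm{sTr}\,\mathcal T_W . \tag{14}
$$
For a completely positive map $\Phi$, let $|\Phi|$ be the maximum of $\mathrm{Tr}\,\Phi(\omega)$ over states $\omega$. This quantity is submultiplicative.

*Inverting the noise.* Let $S$ swap $T$ with one copy. Following Ref. [9], define
$$
H=\sum_wc_w(V_w\otimes I)S(V_w^\dagger\otimes I).
$$
This operator is Hermitian, and $\langle H\rangle=\mathcal E^{-1}(\rho)=\psi$. We claim that every state $\omega$ and every completely positive $\Phi$ satisfy
$$
\mathcal T_H(\omega)\le\gamma^2\nu\,\mathcal F(\rho),\qquad\mathrm{Tr}\,\mathcal T_H(\omega)\le\gamma^2\nu^2,\qquad\mathrm{sTr}(\Phi\,\mathcal T_H)\le\gamma^2|\Phi| . \tag{15}
$$

For unit vectors $|\phi\rangle$ in $T$ and $|\phi'\rangle$ in the copy,
$$
H|\phi\rangle|\phi'\rangle=\sum_wc_w\,V_w|\phi'\rangle\otimes V_w^\dagger|\phi\rangle .
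$$
The coefficient matrix of this vector is $\gamma\,\mathsf A\mathsf B^{\mathsf T}$, where
$$
\mathsf A=\sum_w\mathrm{sgn}(c_w)\sqrt{|c_w|/\gamma}\;V_w|\phi'\rangle\langle w|,\qquad\mathsf B=\sum_w\sqrt{|c_w|/\gamma}\;V_w^\dagger|\phi\rangle\langle w| .
$$
These matrices satisfy $\mathsf A\mathsf A^\dagger=\mathcal F(\phi')$ and $\mathsf B\mathsf B^\dagger=\mathcal F^\dagger(\phi)$. The reduced operator on $T$ is therefore
$$
\gamma^2\mathsf A\,\mathsf B^{\mathsf T}\overline{\mathsf B}\,\mathsf A^\dagger\le\gamma^2\|\mathcal F^\dagger(\phi)\|_\infty\,\mathcal F(\phi')\le\gamma^2\nu\,\mathcal F(\phi').
$$
Its trace is at most $\gamma^2\|\mathsf A^\dagger\mathsf A\|_2\|\mathsf B^{\mathsf T}\overline{\mathsf B}\|_2\le\gamma^2\nu^2$. Averaging over spectral decompositions of $\omega$ and $\rho$ proves the first two claims.

For the third, let $K_j$ be Kraus operators of $\Phi$, and put $Y_j=\mathrm{Tr}_T[(K_j\otimes I)H]=\sum_wc_wV_w^\dagger K_jV_w$. By (14), $\mathrm{sTr}(\Phi\mathcal T_H)=\sum_j\mathrm{Tr}(Y_j^\dagger Y_j\rho)$. The Cauchy–Schwarz inequality gives
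$$
\sum_jY_j^\dagger Y_j\le\gamma\sum_w|c_w|\,V_w^\dagger\Big(\sum_jK_j^\dagger K_j\Big)V_w\le\gamma^2|\Phi|\,I,
$$
which completes the proof of (15).

Let $\bar H$ be the average of $H$ over $m_H=\lceil\ell v\rceil$ copies. Then $\langle\bar H\rangle=\psi$ and
$$
\mathcal T_{\bar H}=(1-m_H^{-1})\,\mathcal P+m_H^{-1}\,\mathcal T_H,\qquad\mathcal P(X)=\psi X\psi . \tag{16}
$$

*The filter.* We use the following observation twice. Suppose that a positive map obeys $\mathcal T(X)\le RXR+b\,\mathrm{Tr}(X)\rho$ for all $X\ge0$, where $b\ge0$ and $0\le R\le I$ commutes with $\rho$. Since $R\rho R\le\rho$, induction gives
$$
\mathcal T^j(X)\le R^jXR^j+[(1+b)^j-1]\,\mathrm{Tr}(X)\rho . \tag{17}
$$

Put $m_J=\ell(\ell+1)D^2$ and $h=D/m_J$. With $S_i$ swapping $T$ and copy $i$, define
$$
J=I-\prod_{i=1}^{m_J}(I-hS_i),\qquad f:=\langle J\rangle=I-(I-h\rho)^{m_J}.
$$
Then $0\le f\le I$ and $f\le D\rho$. Thus $\mathrm{Tr}f\le D$, and $\mathrm{Tr}(f\omega)\le\|\omega\|_{(D)}$ for every state $\omega$.

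For $X\ge0$,
$$
\mathcal T_{I-hS}(X)=X-h(\rho X+X\rho)+h^2\,\mathrm{Tr}(X)\rho\le(I-h\rho)X(I-h\rho)+h^2\,\mathrm{Tr}(X)\rho .
$$
The difference $\mathcal T_W(X)-\langle W\rangle X\langle W\rangle^\dagger$ is unchanged under $W\mapsto I-W$. Hence (17) implies
$$
\mathcal T_J(X)\le fXf+\beta\,\mathrm{Tr}(X)\rho,\qquad\beta:=e^{1/[\ell(\ell+1)]}-1<\tfrac14 . \tag{18}
$$

Let $G$ be the product of $\ell$ operators $J$ on disjoint batches. Then $\langle G\rangle=f^\ell$ and $|\mathcal T_G|\le(1+\beta)^\ell=e^{1/(\ell+1)}<2$. Put $X_j=\mathcal T_J^j(X)$. For $j<\ell$, equations (17) and (18) give
$$
\mathrm{Tr}X_{j+1}\le\mathrm{Tr}(f^2X_j)+\beta\,\mathrm{Tr}X_j\le\mathrm{Tr}(fX)+\mathrm{Tr}(f\rho)\,\mathrm{Tr}X+\tfrac14\mathrm{Tr}X_j .
$$
Summing this recursion, we find
$$
\mathrm{Tr}\,\mathcal T_G(X)\le2\,\mathrm{Tr}(fX)+\big[2\,\mathrm{Tr}(f\rho)+4^{-\ell}\big]\mathrm{Tr}X .
$$
Now take $X=\mathcal T_H(\omega)$, and use (15), $\nu\le1$ and $4^{-\ell}\gamma^2\le1$. This gives
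$$
|\mathcal T_G\mathcal T_H|\le v . \tag{19}
$$

*The measurement.* Let $A$ act on $T$, and give every other factor below its own copies. Define
$$
Y=\mathrm{Tr}_T\big[A\,(G\bar H)(G\bar H)\cdots(G\bar H)\,G\big],
$$
with $\ell$ factors $G\bar H$. This operator does not depend on $\psi$. It acts on $\ell(\ell+1)m_J+\ell m_H=O(\ell^4D^2+\ell^2v)$ copies. The protocol measures the observable $(Y+Y^\dagger)/2$.

*Bias.* By (14), the mean outcome is
$$
\langle\psi|f^\ell Af^\ell|\psi\rangle\,(1-s)^{\ell-1},\qquad s:=1-\langle\psi|f^\ell|\psi\rangle .
$$
The assumption $\rho\ge p_0\psi$ implies that $|\psi\rangle$ lies in the support of $\rho$ and that $\langle\psi|\rho^{-1}|\psi\rangle\le1/p_0$. On that support, $I-f\le e^{-D\rho}\le(D\rho)^{-1}$. Therefore
$$
s\le\ell\,\langle\psi|(I-f)|\psi\rangle\le\frac{\ell}{Dp_0}\le\frac{\delta^2}{16\ell}.
$$
Since $\|(I-f^\ell)|\psi\rangle\|\le\sqrt s$ and $\|A\|_\infty\le1/2$, the bias is at most $\sqrt s+\ell s/2<\delta/2$.

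*Variance.* The operators $A$, $\bar H$ and $S_i$ are Hermitian, and $A$ can be moved cyclically inside $\mathrm{Tr}_T$. Hence $Y^\dagger$ is $Y$ with the order of the copies reversed. It follows that $YY^\dagger$ and $Y^\dagger Y$ have the same mean. Since $(Y+Y^\dagger)^2/4\le(Y^\dagger Y+YY^\dagger)/2$, the second moment of the outcome is at most
$$
\mathrm{sTr}\big[\mathcal T_A(\mathcal T_G\mathcal T_{\bar H})^\ell\,\mathcal T_G\big],\qquad\text{where }|\mathcal T_A|\le\tfrac14 .
$$
Expand this expression using (16).

Consider first the terms that contain $\mathcal P$. Move one factor $\mathcal P$ cyclically to the end and use $\mathrm{sTr}(\Phi\mathcal P)=\langle\psi|\Phi(\psi)|\psi\rangle\le|\Phi|$. This leaves every block $\mathcal T_G\mathcal T_H$ intact. By (19), these terms sum to at most
$$
\tfrac14|\mathcal T_G|\big(|\mathcal T_G|+v/m_H\big)^\ell\le\tfrac e4(1+1/\ell)^\ell\le\tfrac{e^2}4 .
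$$

The remaining term is $m_H^{-\ell}\,\mathrm{sTr}(\Phi\mathcal T_H)$ with $\Phi=\mathcal T_G\mathcal T_A(\mathcal T_G\mathcal T_H)^{\ell-1}\mathcal T_G$. By (15) and (19), it is at most
$$
\tfrac e4\gamma^2v^{\ell-1}m_H^{-\ell}\le\tfrac e4\gamma^24^{-\ell}\le\tfrac e4 .
$$

The variance is thus less than $3$. By Chebyshev's inequality, the average of $\lceil36/\delta^2\rceil$ outcomes has accuracy $\delta$. ∎

## Supplementary Note 1: Proof of Theorem 3

**Lower bound** — Take $\sigma=I/2^n$, so that $\mathcal M_i=2^{-n/2}\mathcal E_i$ and $\kappa=2^{-n}$. With respect to the Hilbert–Schmidt inner product, unitary channels are unitary and $\mathcal D$ is positive. Hölder's inequality gives, for $s=2$ and $s=4$,
$$
4^{-n}\|\mathcal E_i\|_s^s\le4^{-n}\,\mathrm{sTr}\,\mathcal D^{sL}=\Big[\tfrac14\Big(1+\sum_Pe^{-2s(\lambda-\lambda_P)/n}\Big)\Big]^n\le e^{-(s-s^2\theta/2)\lambda}. \tag{S1}
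$$
The first inequality also holds for runs with increased rates, since these only decrease the eigenvalues of $\mathcal D$. The last inequality is Hoeffding's lemma for a random variable with mean $s\theta$ and range in $[0,2s\theta]$.

The case $s=4$ gives $\xi\le e^{-(4-8\theta)\lambda}$. For $s=2$, the left-hand side of (S1) is the average of $\|\mathcal M_i(\Sigma)\|_2^2$ over all Pauli strings $\Sigma$. The identity contributes the largest possible value, $1$. Averaging also over $i$, we find a non-identity Pauli string with $\chi\le e^{-(2-2\theta)\lambda}$.

Theorem 1 with $Q=N$ now implies at least one of
$$
N\ge10^{-5}e^{(2-2\theta)\lambda},\qquad N^2\ge10^{-5}e^{(4-8\theta)\lambda},\qquad N\ge10^{-5}\,2^{n/2}.
$$
Each gives the lower bound in (4). For the third, we use $(2-4\theta)\theta\le\frac14<\frac12\ln2$.

**Upper bound** — We need to show that weak noise spreads every state, whatever unitaries act between the noise layers. We first prove an inequality for one state. It is related to Beigi's improved logarithmic Sobolev inequality [17], which concerns $a=1/2$, whereas we need small $a$. The measure-and-condition argument follows Brandão and Harrow [18]. We write $\mathsf S$ for the von Neumann entropy in nats.

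**Lemma 5.** *For every $n$-qubit state $\omega$ and $a\in(0,1/2]$,*
$$
\frac1n\sum_{j=1}^n\sum_{P\in\{X,Y,Z\}}\mathrm{Tr}\big(\omega^aP_j\,\omega^{1-a}P_j\big)\le1+3\Big(\frac{2\mathsf S(\omega)}n\Big)^a .
$$

*Proof.* Purify $\omega$ with a reference $R$. Measure the qubits in order, each in an independent uniformly random Pauli basis. Let $O_j$ record the basis and outcome on qubit $j$. The chain rule and Holevo's bound give
$$
\sum_jI(O_j:R\,|\,O_{<j})=I(O_1\cdots O_n:R)\le\mathsf S(\omega).
$$

Given $O_{<j}=o$, the unmeasured qubits are in a state $\omega_o$ that is purified by $R$. Put
$$
\mu_P=\mathrm{Tr}(\omega_oP_j),\qquad\tilde P=P_j-\mu_PI,\qquad t_P=\|\omega_o^{1/2}\tilde P\,\omega_o^{1/2}\|_1 .
$$
When $P_j$ is measured, the unnormalized conditional states of $R$ are, up to an isometry, the transposes of $\omega_o^{1/2}\frac{I\pm P_j}2\omega_o^{1/2}$. The joint state of the outcome and $R$ therefore differs from the product of its marginals by exactly $t_P$ in trace norm. By Pinsker's inequality, their mutual information is at least $t_P^2/2$. Averaging over uniform $j$ and $P$, and over $o$, we obtain
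$$
\mathbb E\,t_P^2\le2\mathsf S(\omega)/n . \tag{S2}
$$

The quantity $\mathrm{Tr}(\omega^a\tau^{1-a})$ does not decrease when a channel is applied to both states [19]. Take $\tau=P_j\omega P_j$ and the channel that measures the first $j-1$ qubits. Then
$$
\mathrm{Tr}(\omega^aP_j\omega^{1-a}P_j)\le\mathbb E_o\,\mathrm{Tr}(\omega_o^aP_j\omega_o^{1-a}P_j)=\mathbb E_o\big[\mu_P^2+\mathrm{Tr}(\omega_o^a\tilde P\omega_o^{1-a}\tilde P)\big].
$$
Let $w_i$ be the eigenvalues of $\omega_o$. In its eigenbasis, Hölder's inequality bounds the last trace by
$$
\sum_{i,k}(\sqrt{w_iw_k})^{2a}\,w_k^{1-2a}\,|\tilde P_{ik}|^2\le\big[\mathrm{Tr}(\omega_o^{1/2}\tilde P\omega_o^{1/2}\tilde P)\big]^{2a}\big[\mathrm{Tr}(\omega_o\tilde P^2)\big]^{1-2a}\le t_P^{2a}.
$$
In the last step, the first bracket equals $\mathrm{Tr}(\omega_o^{1/2}\tilde P\omega_o^{1/2}P_j)\le t_P$, and the second is at most $1$.

Finally, $\sum_P\mu_P^2\le1$ because $(\mu_X,\mu_Y,\mu_Z)$ is a Bloch vector. Jensen's inequality and (S2) complete the proof. ∎

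**Lemma 6.** *Let $a\in(0,1/2]$ and $p=1/(1-a)$. For any input state and any sequence of unitaries and noise layers $\mathcal D$ with totals $\lambda$ and $\lambda_*$, the output satisfies*
$$
\|\rho_{\rm out}\|_p\le\exp\Big[-(\lambda-\lambda_*)+3\lambda_*\Big(\frac{2\lambda}{an}\Big)^a\Big].
$$

*Proof.* Run each noise layer continuously for unit time, and let $\rho$ be the current state. Put $u=-\ln\|\rho\|_p\ge0$ and $\omega=\rho^p/\mathrm{Tr}\,\rho^p$. Unitaries leave $u$ unchanged. During a noise layer,
$$
\dot u=\sum_{j,P}r_P\big[1-\mathrm{Tr}(\omega^aP_j\omega^{1-a}P_j)\big].
$$
Each trace lies in $[0,1]$ by Hölder's inequality, so $u$ is nondecreasing. If its final value exceeds $\lambda$, the claim holds.

Otherwise $u\le\lambda$ throughout. The von Neumann entropy is at most the Rényi entropy of order $1-a$, so
$$
\mathsf S(\omega)\le\frac1a\ln\mathrm{Tr}\,\omega^{1-a}=\frac ua\le\frac\lambda a .
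$$
Lemma 5 then gives
$$
\dot u\ge n\sum_Pr_P-n\max_Pr_P\Big[1+3\Big(\frac{2\lambda}{an}\Big)^a\Big].
$$
Integration over all noise layers proves the claim. ∎

We now apply Theorem 2. The channel $\mathcal D$ is a product of commuting factors
$$
e^{-r_P}\big(\cosh r_P\;\mathrm{id}+\sinh r_P\;P_j\cdot P_j\big),
$$
so we may take $p_0=e^{-\lambda}$. As in Ref. [2], the inverse of each factor is $e^{r_P}(\cosh r_P\;\mathrm{id}-\sinh r_P\;P_j\cdot P_j)$. Its coefficients have absolute sum $e^{2r_P}$, and removing the sign and normalizing returns the original factor. Expanding $\mathcal E^{-1}$ factor by factor, without merging terms, gives
$$
\gamma=e^{2\lambda},\qquad\mathcal F=\mathcal E^\dagger .
$$

The channels $\mathcal E$ and $\mathcal E^\dagger$ contain $L$ noise layers, and $\mathcal E^\dagger\mathcal E$ contains $2L$. Put $\zeta=\exp[-(\lambda-\lambda_*)+9\theta^a\lambda_*]$. We have $(4/a)^a\le3$, $\|\omega\|_2\le\|\omega\|_p$ and $\|\omega\|_{(D)}\le D^a\|\omega\|_p$. Lemma 6 therefore yields
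$$
\nu\le\zeta,\qquad\|\mathcal E(\psi)\|_{(D)}\le D^a\zeta,\qquad\|\mathcal E^\dagger\mathcal E(\psi)\|_{(D)}\le D^a\zeta^2 .
$$
Consequently,
$$
v\le1+4D^ae^{4\lambda}\zeta^3=1+4D^ae^{\lambda+(3+27\theta^a)\lambda_*}.
$$
Since $\ell=O(1+\lambda)$ and $D=O(\ell^2e^\lambda/\delta^2)$, Theorem 2 uses
$$
O\Big(\ell^8\delta^{-6}e^{2\lambda}+\ell^3\delta^{-3}e^{(1+a)\lambda+(3+27\theta^a)\lambda_*}\Big)
$$
runs. Because $3\lambda_*\ge\lambda$, this is the upper bound in (4). ∎

## Supplementary Note 2: Details for protocol benchmarking

In this note all $U_l=I$, so $\mathcal E=\mathcal D^L$. A run with increased rates is obtained by applying a further channel to $\mathcal E(\psi)$, and that channel can be absorbed into the measurement. We may thus assume $\mathcal E_i=\mathcal E$ for all $i$.

We also use a two-state bound. By (8), $F(\mathcal E(\sigma_\pm),\mathcal E(\sigma))\ge1/(1+\chi)$ for $\sigma_\pm=\sigma(I\pm\Sigma)$. The last paragraph of the proof of Theorem 1 then shows that any protocol that succeeds on both $\sigma_+$ and $\sigma_-$ obeys
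$$
N\ge\frac1{36\chi}, \tag{S3}
$$
whatever the value of $Q$.

**Proof of Theorem 4** — Every single-qubit Pauli fault turns a singlet into a triplet, and so flips the eigenvalue of the swap operator. We use a product of pairs that are mostly singlets, with enough triplets to hide where the faults occurred.

Group the qubits into $m=\lfloor(n-1)/2\rfloor$ pairs and one or two spare qubits. Put $q=\eta/4$. On each pair, take
$$
\sigma_2=(1-q)\Psi^-+\tfrac q3(I-\Psi^-),\qquad\Sigma_2=I-2\Psi^-,
$$
where $\Psi^-$ is the singlet projector. Let $\sigma$ be $\sigma_2^{\otimes m}$ with maximally mixed spare qubits. Let $\Sigma$ be $\Sigma_2^{\otimes m}$ with $Z$ on one spare qubit. Then $[\sigma,\Sigma]=0$, $\mathrm{Tr}(\sigma\Sigma)=0$ and $\kappa\le(1-q)^{n/2}$.

Both $\chi$ and $\xi$ are multiplicative under tensor products, and the spare qubits contribute factors of at most $1$. It remains to evaluate the factors $\chi_2$ and $\xi_2$ of one pair.

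The channel on a pair is $e^{\theta\mathcal L}$, where
$$
\mathcal L=\sum_E\pi_E\,(E\cdot E-\mathrm{id}),\qquad\pi_E\ge0,\qquad\sum_E\pi_E=2,
$$
and $E$ runs over the six Pauli operators of weight one. Each $E$ exchanges the singlet with another Bell state and exchanges the remaining two, up to phases. The channel therefore preserves operators that are diagonal in the Bell basis.

Let $s_\alpha(\theta)$ be the eigenvalues of $e^{\theta\mathcal L}(\sigma_2)$ in this basis. Write $s_\alpha$ and $\dot s_\alpha$ for their values and derivatives at $\theta=0$, so that $s_\alpha\ge q/3$ and $\sum_\alpha\dot s_\alpha=0$. Near $\theta=0$, the functions $\chi_2$ and $\xi_2$ are smooth in $\theta$ and in the weights $\pi_E$. The weights range over a compact set, so the remainders below depend only on $q$.

First,
$$
\chi_2(\theta)=\sum_\alpha\frac{\langle\alpha|e^{\theta\mathcal L}(\sigma_2\Sigma_2)|\alpha\rangle^2}{s_\alpha(\theta)},\qquad\chi_2(0)=1 .
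$$
Each $E$ flips the sign of $\Sigma_2$ on Bell states of total weight $1-2q/3$. Hence
$$
\chi_2'(0)=2\,\mathrm{Tr}[\Sigma_2\,\mathcal L(\sigma_2\Sigma_2)]-\sum_\alpha\dot s_\alpha=-8(1-2q/3).
$$

Next, at $\theta=0$ the map $\mathcal M$ is diagonal in the operator basis $e_{\alpha\beta}=|\alpha\rangle\langle\beta|$, with eigenvalues $(s_\alpha s_\beta)^{1/4}$. Thus $\xi_2(0)=1$. For general $\theta$, its diagonal entries are
$$
\frac{(s_\alpha s_\beta)^{1/2}}{[s_\alpha(\theta)s_\beta(\theta)]^{1/4}}\;\mathrm{Tr}\big[e_{\alpha\beta}^\dagger\,e^{\theta\mathcal L}(e_{\alpha\beta})\big].
$$
Every $E$ has zero diagonal in the Bell basis, so $\mathrm{Tr}[e_{\alpha\beta}^\dagger\mathcal L(e_{\alpha\beta})]=-2$. It follows that
$$
\xi_2'(0)=4\,\mathrm{Re}\,\mathrm{sTr}(\mathcal M^3\dot{\mathcal M})\big|_{\theta=0}=4\sum_{\alpha,\beta}s_\alpha s_\beta\Big(-2-\frac{\dot s_\alpha}{4s_\alpha}-\frac{\dot s_\beta}{4s_\beta}\Big)=-8 .
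$$

With $q=\eta/4$, both $\chi_2$ and $\xi_2$ are at most $1-(8-4\eta/3)\theta+O_\eta(\theta^2)$. Choose $\theta_0\le q/16$ so small that this is at most $e^{-(8-2\eta)\theta}$ for all $\theta\le\theta_0$. Since $2m\ge n-2$, we obtain
$$
\chi,\ \xi\le e^{8\theta}e^{-(4-\eta)\lambda}\le2e^{-(4-\eta)\lambda},\qquad\kappa^{-1/2}\ge e^{qn/4}\ge e^{4\lambda}.
$$
Theorem 1 now gives (6), and (S3) gives the statement for mixed states. ∎

**Biased noise** — Let $r_X=r_Y\le r_Z$. We use the GHZ states that served for dephasing noise in Ref. [3]. Take
$$
\sigma=\tfrac12\big(|0\rangle\langle0|^{\otimes n}+|1\rangle\langle1|^{\otimes n}\big),\qquad\Sigma=X^{\otimes n}.
$$
Then $\sigma_\pm$ are the two pure GHZ states, so (S3) applies to $N_\infty$.

The channel $\mathcal E$ multiplies $|0\rangle\langle1|^{\otimes n}$ by $c=e^{-2(\lambda_X+\lambda_Z)}$. The state $\mathcal E(\sigma)$ is diagonal and gives the same weight $w/2$ to $|0\rangle^{\otimes n}$ and $|1\rangle^{\otimes n}$, where
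$$
w\ge\Big(\frac{1+e^{-4\lambda_X/n}}2\Big)^n\ge e^{-2\lambda_X}.
$$
Therefore $\chi=c^2/w\le e^{-2\lambda_X-4\lambda_Z}=e^{-(\lambda+3\lambda_Z)}$, and $N_\infty(\delta)\ge e^{\lambda+3\lambda_Z}/36$. Together with the upper bound in (4) for $\lambda_*=\lambda_Z$, this proves (7). ∎
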